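\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Aschenbach effect around non-spinning black holes: Abelian obstructions and non-Abelian hair}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A black hole shows the Aschenbach effect when the angular velocity of its timelike circular orbits grows with the radius. For non-spinning black holes the effect has so far been found model by model, in suitable parameter windows. Here we prove that it is unavoidable for small black holes in pure Einstein-Yang-Mills theory, which is causal and obeys the dominant and strong energy conditions. For any compact simple gauge group, every static, spherically symmetric, purely magnetic black hole other than Schwarzschild has a band of stable orbits with increasing angular velocity, and at least three photon spheres, once its horizon radius is at most $10^{-3}$ in the natural unit of the theory. The bound is independent of the group and of the number of nodes. In contrast, no causal nonlinear electrodynamics produces the effect. For all black holes with $g_{tt}g_{rr}=-1$ we also show that it requires $M>(1+\sqrt3)r_h/3$ under the dominant energy condition, and $M>r_h$ if the strong one holds too. Both constants are optimal.
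\end{abstract}

\maketitle

\section{Introduction}

Circular geodesics connect the geometry of a black hole with what can be seen of it. The timelike ones set the rotation law of a thin accretion disk, and the null ones fix the edge of the shadow. Ordinarily, an orbit farther out turns more slowly. Aschenbach noticed an exception for Kerr black holes with $a/M>0.9953$, where the velocity measured by a zero-angular-momentum observer rises over a narrow range of radii \cite{Aschenbach,Stuchlik}.

Wei and Liu \cite{WeiLiu} showed that spin is not needed. They identified static spheres and stable photon spheres as indicators of an angular velocity that rises outward for a distant observer. They then exhibited the effect, for selected parameters, in the dyonic black hole of quasi-topological electromagnetism \cite{Liu2020}. It was later studied in massive gravity \cite{Yerra,AfsharSadeghi}, in power-law Yang-Mills theory with a cosmological constant \cite{Sucu}, for horizonless solutions of cubic gravity \cite{Zhao}, and for a quantum-corrected metric \cite{GUP}. Recently Afshar, Sadeghi and Jafari \cite{ASJ} related the effect to a positive tangential pressure when $g_{tt}g_{rr}=-1$, and found a hairy Schwarzschild metric in which it occurs without either indicator. Stable photon spheres compatible with all the usual energy conditions were found numerically by Guo et al.\ \cite{Guo}, and general conditions on them were discussed in Refs.~\cite{CGP,Song}.

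These works treat particular solutions, or give conditions that must be checked on a known metric. We ask instead whether the field equations of a standard theory can force the effect, and when they forbid it. Our main result, Theorem 3, is that the Einstein-Yang-Mills (EYM) equations force it on every sufficiently small hairy black hole of magnetic type, for any compact simple gauge group. This theory has no adjustable function, and its coupling only sets the unit of length. The closest earlier result known to us is due to Hod \cite{Hod2014}, who proved that \emph{horizonless} configurations with non-negative trace of the stress tensor, such as EYM solitons, have two photon spheres. We use the same pressure function, which goes back to Refs.~\cite{NQS,Hod2011}. It vanishes at a regular center but is negative on a horizon, and the main work is to prove that it nevertheless becomes positive.

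Section \ref{sec2} gives the conditions for the effect in a general static and spherically symmetric background. In Sec.~\ref{sec3} we exclude it in causal nonlinear electrodynamics, obtain the sharp mass thresholds, and prove the EYM theorem. Section \ref{sec4} discusses the results and their limits.

\section{Circular orbits and Aschenbach effect}
\label{sec2}

Non-Abelian hair requires two metric functions, so we write
\begin{equation}
 ds^2=-f\,dt^2+\frac{dr^2}{\mu}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad f=\mu S^2,\qquad \mu=1-\frac{2m(r)}{r}.
\end{equation}
By a black hole we mean a solution that is smooth on $[r_h,\infty)$, with $S>0$, $\mu(r_h)=0<\mu'(r_h)$ and $\mu>0$ for $r>r_h$, and with $m\to M$ and $S\to1$ at infinity. Let $\rho$, $p$ and $p_T$ be the energy density and the radial and tangential pressures. We set
\begin{equation}
 v^2=\frac{rf'}{2f},\qquad K=\frac{r^2f'}{2S}.
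\end{equation}
In geometric units the Einstein equations give
\begin{gather}
 m'=4\pi r^2\rho,\qquad \frac{S'}{S}=\frac{4\pi r(\rho+p)}{\mu},\qquad v^2=\frac{m+4\pi r^3p}{r-2m},\label{ein}\\
 rp'=-(\rho+p)v^2+2(p_T-p),\qquad K'=4\pi r^2S(\rho+p+2p_T).\label{tol}
\end{gather}
Regularity implies $\rho+p=0$ at $r_h$. Since $K(r_h)>0$, the strong energy condition (SEC) gives $f'>0$ everywhere, so it excludes static spheres \cite{CGP}.

\subsection{Timelike circular orbits}

A particle with energy $E$ and angular momentum $l$ per unit mass obeys $S^2(dr/d\lambda)^2=-V_{\rm eff}$, where $\lambda$ is the proper time and $V_{\rm eff}=f(1+l^2/r^2)-E^2$. As in Ref.~\cite{WeiLiu}, put
\begin{equation}
 b=2f-rf'=2f(1-v^2).
\end{equation}
Solving $V_{\rm eff}=V_{\rm eff}'=0$ yields
\begin{equation}
 E^2=\frac{2f^2}{b},\qquad l^2=\frac{r^3f'}{b},\qquad \Omega^2=\frac{f'}{2r}=\frac{SK}{r^3},\qquad V_{\rm eff}''=\frac{2(2f'b-fb')}{rb},\label{orb}
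\end{equation}
with $\Omega=d\varphi/dt$. A rotating timelike circular orbit (TCO) therefore exists exactly where $f'>0$ and $b>0$, and $v$ is its speed relative to a static observer. Because $(f/r^2)'=-b/r^3$, the zeros of $b$ are the photon spheres. We call one stable if it is a local minimum of $f/r^2$. Note that $b(r_h)<0$.

\subsection{Aschenbach effect}

The effect is present if $\Omega'>0$ on some rotating TCO. Since $b'=-2r^2(\Omega^2)'$, this means that at some radius
\begin{equation}
 f'>0,\qquad b>0,\qquad b'<0.\label{def}
\end{equation}
These conditions are open, so they hold on a band of radii. By Eq.~(\ref{orb}) all orbits of the band are stable, as observed in Ref.~\cite{WeiLiu}. Differentiating $\Omega^2=SK/r^3$ expresses the last condition through the matter:
\begin{equation}
 \frac{r^3}{S^2}(\Omega^2)'=4\pi r^2\left[(1+v^2)(\rho+p)+2p_T\right]-3\mu v^2.\label{crit}
\end{equation}

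For traceless matter, $\rho=p+2p_T$, there is a simpler test. By Eq.~(\ref{tol}), the function $P=4\pi r^4p$ satisfies \cite{NQS,Hod2011,Hod2014}
\begin{equation}
 P'=4\pi r^3(\rho+p)(1-v^2).\label{Peq}
\end{equation}

\medskip\noindent
\textbf{Lemma 1.} \emph{Let the matter be traceless, with $\rho\ge0$, $\rho+p\ge0$ and $\limsup_{r\to\infty}P\le0$. If $p>0$ at some radius, the black hole shows the Aschenbach effect and has at least three photon spheres, one of them stable.}

\medskip\noindent
\emph{Proof.} We have $K'=8\pi r^2S\rho\ge0$, so $f'>0$. Also $P(r_h)=-4\pi r_h^4\rho\le0$. Thus $P$ rises to a positive value and later falls. By Eq.~(\ref{Peq}) there are radii $r_a<r_b$ with $b(r_a)>0>b(r_b)$. Between $r_a$ and the next zero of $b$, the mean value theorem gives a point with $b>0>b'$, which is (\ref{def}). The function $f/r^2$ has a local minimum in $(r_a,r_b)$. It vanishes at $r_h$ and at infinity, so it also has a maximum on each side. $\square$

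\section{Spherically symmetric black holes}
\label{sec3}

We begin with the class $S\equiv1$, which contains all the examples of Ref.~\cite{WeiLiu}, and then turn to Yang-Mills hair.

\subsection{Black holes in nonlinear electrodynamics}

For $S\equiv1$ we have $p=-\rho$, $p_T=-\rho-r\rho'/2$, $K=m-rm'$ and $b=2-6m/r+2m'$. Equation (\ref{crit}) becomes
\begin{equation}
 r^4(\Omega^2)'=8\pi r^3p_T-3K.\label{crit1}
\end{equation}

\medskip\noindent
\textbf{Theorem 1.} \emph{If $S\equiv1$ and $p_T$ is nonincreasing outside the horizon, the Aschenbach effect is absent. In particular, it is absent for all electric, magnetic and dyonic black holes of causal nonlinear electrodynamics.}

\medskip\noindent
\emph{Proof.} Since $K'=8\pi r^2p_T$, the right side of Eq.~(\ref{crit1}) has derivative $8\pi r^3p_T'\le0$. If $(\Omega^2)'>0$ at some $r$, the same then holds on all of $[r_h,r]$. Hence $b(r)<b(r_h)<0$, and there is no TCO at $r$.

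Now take a Lagrangian $L(\mathcal S,\mathcal P)$ with a weak-field limit. For radial fields $\mathcal S=(\mathsf E^2-\mathsf B^2)/2$ and $\mathcal P=\mathsf{EB}$. Causality requires \cite{SPL,RT1} that $L_{\mathcal S}>0$, that $L$ be convex in $(\mathcal S,\mathcal P)$, and that
\begin{equation}
 L_{\mathcal S}>\mathsf B^2L_{\mathcal{SS}}-2\mathsf{EB}\,L_{\mathcal{SP}}+\mathsf E^2L_{\mathcal{PP}}.
\end{equation}
These conditions give $L_{\mathsf{EE}}>0>L_{\mathsf{BB}}$. The energy density $\mathcal H(\mathsf D,\mathsf B)=\mathsf{ED}-L$ has $\mathcal H_{\mathsf{DD}}=1/L_{\mathsf{EE}}>0$ and Hessian determinant $-L_{\mathsf{BB}}/L_{\mathsf{EE}}>0$, so it is convex. A black hole has $S\equiv1$ and $\rho=\mathcal H(q_es,q_ms)$, where $s=r^{-2}$ and $q_e,q_m$ are its charges \cite{RT2}. Then $p_T=s\rho_s-\rho$ and $dp_T/ds=s\rho_{ss}\ge0$, so $p_T$ is nonincreasing in $r$. $\square$

\medskip
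The dyonic example of Ref.~\cite{WeiLiu} must therefore violate a causality condition somewhere outside its horizon.

\subsection{Mass thresholds for black holes with one metric function}

The energy conditions alone do allow the effect when $S\equiv1$, but only if much of the mass lies outside the horizon. In this class the dominant energy condition (DEC) reads $\rho'\le0\le(r^4\rho)'$, and the SEC adds $(r^2\rho)'\le0$.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let a black hole with $S\equiv1$ show the Aschenbach effect. Then}
\begin{equation}
 M>\frac{1+\sqrt3}{3}\,r_h\quad\text{under the DEC},\qquad\qquad M>r_h\quad\text{under the DEC and SEC}.
\end{equation}
\emph{Neither constant can be increased.}

\medskip\noindent
\emph{Proof.} Set $r_h=1$. Let (\ref{def}) hold at $r$, and put $z=4\pi r^3\rho(r)$, so that $K=m-z>0$. Then
\begin{equation}
 5z>3m,\qquad r+z>3m,\qquad M\ge m+z.\label{three}
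\end{equation}
The first inequality follows from Eq.~(\ref{crit1}) and $p_T\le\rho$. The second is $b>0$. The third follows by integrating $m'$ outward, since $r^4\rho$ is nondecreasing.

Under the DEC, $\rho$ is nonincreasing, so $m\ge\frac12+\frac z3(1-r^{-3})$. Thus
\begin{equation}
 z(4+r^{-3})>\tfrac32,\qquad zr^{-3}>\tfrac32-r,\qquad M\ge\tfrac12+\tfrac z3(4-r^{-3}).
\end{equation}
Eliminating $z$ gives the two bounds
\begin{equation}
 M>\frac{4r^3}{4r^3+1},\qquad M>\frac12+\frac13\left(\frac32-r\right)(4r^3-1).
\end{equation}
Both right sides equal $(1+\sqrt3)/3$ at $r_0=(1+\sqrt3)/2$, where $4r_0^3+1=6r_0^2$. The first is increasing, which settles $r\ge r_0$. The second is concave on $[1,r_0]$ and equals $1$ at $r=1$, which settles $r\le r_0$.

If the SEC also holds, $m$ is concave. With $a=z/r=m'(r)$ this gives $K\ge\frac12-a$, and (\ref{three}) becomes
\begin{equation}
 3K<2ar,\qquad 3K<r(1-2a),\qquad M\ge K+2ar.
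\end{equation}
The middle inequality implies $a<\frac12$ and $r>\frac32$. If $a\le\frac14$, then $M>4K\ge2-4a\ge1$. If $a>\frac14$, then $M>\frac12+2a>1$.

To prove optimality, take a continuous density with $\rho\propto r^{-\sigma}$ on $[1,R]$ and $\rho\propto r^{-4}$ beyond $R$. The choice $\sigma=0$ obeys the DEC, and $\sigma=2$ obeys both conditions. The lower bounds used for $m$ and $M$ are then equalities at $r=R$, and $p_T=\rho$ for $r>R$. So the first two inequalities in (\ref{three}), together with $K(R)>0$, imply the effect just outside $R$. For small $\epsilon>0$ they are met by
\begin{equation}
 \sigma=0:\quad R=r_0+\epsilon,\quad z=\frac{3/2+\epsilon}{4+R^{-3}};\qquad\qquad
 \sigma=2:\quad R=\frac32+\epsilon,\quad z=\frac R4 .
\end{equation}
In both cases $K$ takes its minimum at $R$. Hence $f'>0$ throughout, and $r=1$ is a nondegenerate outermost horizon. As $\epsilon\to0$, $M$ tends to the claimed constants. Finally, let $-r\rho'/\rho$ rise smoothly from $\sigma$ to $4$ on $[R-\delta,R]$. This preserves the energy conditions and, for small $\delta$, all the strict inequalities, while $M$ converges as $\delta\to0$. $\square$

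\medskip
The same profile can place the effect in the outer disk. Take $\sigma=2$, $a=1/20$ and $R=18$. In the limit $\delta\to0$ we get $K(R)=9/20$ and $M=9/4$, so that $R=8M$ and $3K<2aR$. For $r<R-\delta$, the function $b=9/5-27/(10r)$ has a single zero, and $b>0$ for $r>3M$. The SEC and Eq.~(\ref{crit1}) give $b'\le3f'$, whence $2f'b-fb'\ge f'(1-6m/r+4m')>0$ for $r>6M$. For small $\delta$, this black hole obeys the DEC and SEC and has one photon sphere and no static sphere. Its Aschenbach band lies on the stable branch that reaches infinity.

\subsection{Einstein-Yang-Mills black holes}

Let $\mathfrak g$ be the Lie algebra of a compact simple gauge group. We normalize its invariant inner product so that long roots have length one, which gives $|[X,Y]|\le|X||Y|$. A static, spherically symmetric and purely magnetic potential has the form \cite{BS,OK}
\begin{equation}
 A=\Lambda_1\,d\theta+(\Lambda_2\sin\theta+\Lambda_3\cos\theta)\,d\varphi,\qquad [\Lambda_2,\Lambda_3]=\Lambda_1,\quad[\Lambda_3,\Lambda_1]=\Lambda_2.\label{wang}
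\end{equation}
Here $\Lambda_1$ and $\Lambda_2$ depend on $r$. The constant $\Lambda_3$ specifies how rotations act on the bundle, and $i\,{\rm ad}\Lambda_3$ has eigenvalues in $\frac12\mathbb Z$. Define
\begin{equation}
 F=[\Lambda_1,\Lambda_2]-\Lambda_3,\qquad \beta=|F|,\qquad G=\tfrac12r^2\mu\left(|\Lambda_1'|^2+|\Lambda_2'|^2\right),\qquad \mathcal DX=\frac{r^2}{S}(\mu SX')'.
\end{equation}
After the gauge coupling is absorbed into the unit of length, the field equations include
\begin{gather}
 \mathcal D\Lambda_1=[\Lambda_2,F],\qquad \mathcal D\Lambda_2=[F,\Lambda_1],\label{ym}\\
 4\pi r^4\rho=G+\tfrac12\beta^2,\qquad P=G-\tfrac12\beta^2,\qquad 4\pi r^4p_T=\tfrac12\beta^2.\label{stress}
\end{gather}
We impose the usual falloff $r\Lambda_{1,2}'\to0$, so that $G\to0$. The matter is traceless and obeys the DEC and SEC. Equations (\ref{ein}) and (\ref{Peq}) give
\begin{equation}
 (r\mu S)'=S\left(1-\frac{\beta^2}{r^2}\right),\qquad P'=\frac{2G}{r}(1-v^2).\label{ids}
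\end{equation}
The case $F\equiv0$ is the Schwarzschild black hole.

For SU(2), one has $\Lambda_{1,2}=w\tau_{1,2}$ and $\Lambda_3=\tau_3$ with $[\tau_1,\tau_2]=\tau_3$. The solution $w\equiv0$ is then Reissner-Nordstr\"om with unit charge, which identifies our unit of length. For every $r_h>0$ and every $n\ge1$ there is a black hole for which $w$ has $n$ nodes \cite{SWY,BFM}. These solutions embed in every $\mathfrak g$ along a long root, so the next theorem covers infinitely many black holes for each group and each allowed $r_h$.

\medskip\noindent
\textbf{Theorem 3.} \emph{For any compact simple gauge group and any $\Lambda_3$, consider an EYM black hole of the form (\ref{wang}) with $F\not\equiv0$ and $r_h\le10^{-3}$. It shows the Aschenbach effect. It also has at least three photon spheres, one of them stable, and no static sphere.}

\medskip
The independence of the group comes from an algebraic inequality.

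\medskip\noindent
\textbf{Lemma 2.} \emph{If $\Lambda_1,\Lambda_2,\Lambda_3$ are as above and $\beta<\frac12$, then}
\begin{equation}
 |[\Lambda_1,F]|^2+|[\Lambda_2,F]|^2\ge2(1-\beta)\beta^2.\label{gap}
\end{equation}

\noindent
\emph{Proof.} On $\mathfrak g_{\mathbb C}$, with its Hermitian product, set $H=i\,{\rm ad}\Lambda_3$, $J={\rm ad}(i\Lambda_1-\Lambda_2)$ and $\phi=i\,{\rm ad}F$. Then $H$ and $\phi$ are Hermitian, and
\begin{equation}
 [H,J]=J,\qquad [J,J^*]=2(H+\phi),\qquad \|\phi\|\le\beta.\label{comm}
\end{equation}
Let $\mathcal V_j$ be the eigenspace of $H$ with eigenvalue $j$. The Jacobi identity gives $F\in\mathcal V_0$. Since $F$ is real, the left side of (\ref{gap}) equals $|JF|^2$.

For $X\in\mathcal V_1$, Eq.~(\ref{comm}) gives $|J^*X|^2\ge2(1-\beta)|X|^2$. So every nonzero singular value of $J:\mathcal V_0\to\mathcal V_1$ has square at least $2(1-\beta)$. It remains to show that $F$ is orthogonal to $\ker J$.

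As $J$ raises the eigenvalue of $H$ by one, it has a Jordan basis of eigenvectors of $H$. Thus $\mathfrak g_{\mathbb C}$ is a direct sum of strings with bases $e_0,\dots,e_{d-1}$, where $Je_k=e_{k+1}$, $e_d=0$ and $He_k=(j+k)e_k$. The mean eigenvalue $\bar\jmath=j+(d-1)/2$ of a string lies in $\frac12\mathbb Z$. Let $\Pi$ be the orthogonal projector onto one string, so that $J\Pi=\Pi J\Pi$. In the Hilbert-Schmidt norm,
\begin{equation}
 2\,{\rm tr}\,\Pi(H+\phi)={\rm tr}\,\Pi[J,J^*]=\|\Pi J\|_2^2-\|\Pi J\Pi\|_2^2\ge0.
\end{equation}
(This is a matrix form of the Chern-Weil inequality for holomorphic subbundles.) It follows that $\bar\jmath\ge-\beta>-\frac12$, and hence $\bar\jmath\ge0$. Since ${\rm tr}H=0$, every string has $\bar\jmath=0$.

Define $Y$ on each string by $Ye_0=0$ and $Ye_k=-\sum_{i<k}(j+i)\,e_{k-1}$. Because $\bar\jmath=0$, we have $[J,Y]=H$, and therefore $\phi=[J,\frac12J^*-Y]$. If $J\xi=0$, then ${\rm ad}\,\xi$ commutes with $J$, and cyclicity of the trace gives ${\rm tr}(\phi\,{\rm ad}\,\xi)=0$. The inner product is a multiple of the Killing form, so $F\perp\xi$. $\square$

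\medskip\noindent
\emph{Proof of Theorem 3.} The SEC gives $f'>0$, so there is no static sphere. By Lemma 1, it suffices to show that $P>0$ somewhere. Suppose instead that
\begin{equation}
 P\le0,\quad\text{that is,}\quad 2G\le\beta^2,\quad\text{on }[r_h,\infty).\label{hyp}
\end{equation}
Then $|F'|\le C\mu^{-1/2}|F|$ on bounded intervals, and $\mu^{-1/2}$ is integrable at $r_h$. By Gronwall's inequality, $F$ vanishes everywhere or nowhere. So $\beta>0$ on $[r_h,\infty)$. Moreover, $\mu'(r_h)>0$ means $\beta(r_h)<r_h<\frac12$.

From Eq.~(\ref{ym}) and the invariance of the inner product,
\begin{equation}
 \langle F,\mathcal DF\rangle=|[\Lambda_1,F]|^2+|[\Lambda_2,F]|^2+2r^2\mu\langle F,[\Lambda_1',\Lambda_2']\rangle.
\end{equation}
The last term is at least $-2G\beta\ge-\beta^3$. Also $\beta\,\mathcal D\beta=\langle F,\mathcal DF\rangle+r^2\mu(|F'|^2-\beta'^2)\ge\langle F,\mathcal DF\rangle$. With Lemma 2 we obtain
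\begin{equation}
 \mathcal D\beta\ge-\beta^2\quad\text{everywhere},\qquad\qquad \mathcal D\beta\ge2\beta-3\beta^2\quad\text{where }\beta<\tfrac12.\label{dineq}
\end{equation}

\emph{Step 1: the field grows essentially like $r^2$ or faster.} Let $r_*\le\infty$ be the first radius at which $\beta=\frac12$. On $[r_h,r_*)$ put
\begin{equation}
 \chi=\frac{\beta}{1-3\beta/2}.
\end{equation}
This is an increasing convex function of $\beta$, so (\ref{dineq}) gives $\mathcal D\chi\ge(1-3\beta/2)^{-2}\mathcal D\beta\ge2\chi$. Equation (\ref{ids}) gives $\mathcal D(r^2)=2(r^2-\beta^2)\le2r^2$. The Wronskian $W=\mu S(r^2\chi'-2r\chi)$ vanishes at $r_h$ and obeys
\begin{equation}
 W'=\frac{S}{r^2}\left[r^2\mathcal D\chi-\chi\,\mathcal D(r^2)\right]\ge0.
\end{equation}
Hence $\chi/r^2$ is nondecreasing. Since $\chi<2$ on this interval, $r_*$ is finite. We have $\chi(r_*)=2$ and $\beta'(r_*)\ge0$, and
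\begin{equation}
 \beta\le\chi\le\frac{2r^2}{r_*^2}\qquad(r_h\le r\le r_*).\label{upper}
\end{equation}

\emph{Step 2: $r_*$ is not small, because $\mu$ must stay positive.} We use the variable $\tau$ of Ref.~\cite{BFM}, with $d\tau=dr/(r\sqrt\mu)$ and $\tau=0$ at $r_*$. A dot denotes $d/d\tau$. Since $0<\mu<1$, $\tau$ runs to infinity and $r\le r_*e^\tau$ for $\tau\ge0$. Furthermore, $2\,d\sqrt\mu/d\tau=1-\mu-2m'\le1-\beta^2/r^2$. Integration gives
\begin{equation}
 \int_0^\tau\frac{\beta^2}{r^2}\,d\tau'<2+\tau.\label{budget}
\end{equation}
The first inequality in (\ref{dineq}) reads
\begin{equation}
 \frac{d}{d\tau}\left(\frac{\sqrt f\,\dot\beta}{r}\right)\ge-r\sqrt f\;\frac{\beta^2}{r^2}.
\end{equation}
The factor $r\sqrt f$ is increasing, and $\dot\beta(0)\ge0$. Using (\ref{budget}), we find $\dot\beta\ge-r^2(2+\tau)\ge-r_*^2e^{2\tau}(2+\tau)$. For $0\le\tau\le\frac12$ it follows that $\beta\ge\frac12-(e-\frac34)r_*^2>\frac12-2r_*^2$.

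If $r_*^2\le1/40$, then $\beta\ge9/20$ on this interval, and
\begin{equation}
 \int_0^{1/2}\frac{\beta^2}{r^2}\,d\tau\ge40\left(\frac9{20}\right)^2\frac{1-e^{-1}}{2}>2.55.
\end{equation}
This contradicts (\ref{budget}). Hence $r_*^2>1/40$, and (\ref{upper}) gives $\beta<80r^2$ for $r\le r_*$.

\emph{Step 3: the pressure becomes positive.} Put $m_1=3r_h/4$, $r_1=3m_1$ and $r_2=6m_1$. Since $r_h\le10^{-3}$, we have $r_2<r_*$, and $\beta<0.002$ on $[r_h,r_2]$. By (\ref{hyp}), $m'\le\beta^2/r^2\le6400r^2$ there, so
\begin{equation}
 m\le\frac{r_h}{2}+\frac{6400}{3}r_2^3=\left(\frac12+194400\,r_h^2\right)r_h<m_1.
\end{equation}
As $p\le0$, Eq.~(\ref{ein}) gives $v^2\le m_1/(r-2m_1)$ on $[r_1,r_2]$. In terms of $x=r/r_1$, we thus have $v^2\le1$ for $1\le x\le2$, and $v^2\le\frac12$ for $\frac43\le x\le2$.

Let $\beta_1=\beta(r_1)$. By Eq.~(\ref{ids}), $P$ is nondecreasing on $[r_1,r_2]$, so $P\ge P(r_1)\ge-\beta_1^2/2$ there. Step 1 gives $\beta=(1-3\beta/2)\chi\ge0.99\,\beta_1x^2$. Therefore
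\begin{equation}
 2G=\beta^2+2P\ge\beta_1^2\,(0.98x^4-1).
\end{equation}
Integrating Eq.~(\ref{ids}) once more,
\begin{equation}
 P(r_2)\ge-\frac{\beta_1^2}{2}+\frac{\beta_1^2}{2}\int_{4/3}^2(0.98x^4-1)\frac{dx}{x}
 =\frac{\beta_1^2}{2}\left(0.98\cdot\frac{260}{81}-\ln\frac32-1\right)>0.
\end{equation}
This contradicts (\ref{hyp}) and completes the proof. $\square$

\medskip
Some restriction on $r_h$ is necessary: \emph{the SU(2) black holes with $r_h\ge7/2$ do not show the effect.} To see this, recall that they have $|w|\le1$ \cite{BFM}, so $\beta\le1$. Here $G=\dot w^2$, and Eq.~(\ref{ym}) becomes
\begin{equation}
 \ddot w=\sqrt\mu\,(1-v^2)\dot w-w(1-w^2).
\end{equation}
We have $|w(1-w^2)|<\frac25$. On an interval where $|\dot w|\ge1$, this gives $d|\dot w|/d\tau\le\frac75|\dot w|$. On such an interval $w$ is monotonic, so $\int|\dot w|\,d\tau\le2$. Since $\dot w=0$ at the horizon, $|\dot w|\le19/5$ and $G<15$ everywhere. On any TCO, Eqs.~(\ref{crit}) and (\ref{stress}) then give
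\begin{equation}
 \frac{r^5}{S^2}(\Omega^2)'=(2v^2-1)G+\frac52\beta^2-3mr<\frac{35}{2}-\frac32r_h^2,
\end{equation}
which is negative for $r_h\ge7/2$.

\section{Discussions and conclusions}
\label{sec4}

We have shown that Abelian and non-Abelian gauge fields act very differently on circular orbits. In nonlinear electrodynamics the Aschenbach effect requires a tangential pressure that grows outward, and causality forbids this. In Yang-Mills theory the effect follows from the field equations alone, for every sufficiently small hairy black hole of magnetic type. No explicit solution is needed. A small horizon forces the curvature $F$ to start near zero and to grow outward, so the gradient energy overtakes the magnetic tension and the radial pressure turns positive. The pressure must then decay, which is possible only across a region with $v>1$. On approaching that region, the angular velocity has to rise.

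For metrics with $g_{tt}g_{rr}=-1$ we found the optimal mass thresholds. Under the DEC and SEC, more than half of the total mass must lie outside the horizon. The restriction to one metric function is essential here. For a shell of collisionless particles on circular orbits, $p=0$ and $p_T=\rho v^2/2$, and Eq.~(\ref{crit}) is positive when $m'>3m\mu/r$. A sufficiently thin shell achieves this with arbitrarily little mass.

All statements above refer to a distant observer. For the speed measured by a static observer, $v'/v=\Omega'/\Omega+(1-v^2)/r$. The bands that we construct are therefore also bands of increasing local speed, which is the quantity considered by Aschenbach. The exclusion results concern $\Omega$ only.

Two questions remain open. First, the constant $10^{-3}$ was chosen for a short proof that is uniform in the group, and we do not claim that it is optimal. For SU(2) we have not decided the range $10^{-3}<r_h<7/2$. Second, although the orbits in the band are stable, the SU(2) backgrounds and a large class of their generalizations are linearly unstable \cite{SZ,BS2}. It would be interesting to prove the effect for a stable hairy black hole, such as a small black hole inside a magnetic monopole.

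\end{document}
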